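\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\gst}{g_{\rm st}}
\def\qed{$\Box$}

\begin{document}
\title{Minimal Representatives of Virtual Concordance Classes and Virtual Slice Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every concordance class of virtual links has a minimal
representative, unique up to diffeomorphism and concordance in the thickened
surface. Every other representative is joined to it through a compression body.
We then consider cobordisms of higher genus. The virtual and classical slice
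genera of a classical knot are shown to agree stably. For colored classical
links, they are shown to differ.
\end{abstract}

\section{Introduction}

Kauffman's virtual links \cite{Ka} correspond to link diagrams on surfaces up to
stable equivalence \cite{KK,CKS}. Carter, Kamada and Saito \cite{CKS} used this
correspondence to define virtual concordance, in which the annuli lie in the
thickening of an arbitrary $3$-manifold joining the two surfaces.
Kuperberg \cite{Ku} sharpened the correspondence by proving that a virtual link has
a unique minimal representative. To our knowledge, the analogous statement for
concordance has been proved only for knots in genus zero: Boden and Nagel
\cite{BN} showed that virtually concordant classical knots are concordant.

In this paper, we prove the analogue of Kuperberg's theorem for concordance, in
every genus and for any number of components (Theorem~\ref{main}). It follows that
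a concordance never has to pass through surfaces of higher genus, and that every
slice virtual link is slice in thickened handlebodies. In particular, the ascent
slice knots sought by Rushworth \cite{RuA} do not exist.

One would like to replace the annuli by arbitrary surfaces. The first case is the
question whether the virtual slice genus of a classical knot equals its
$4$-ball genus; see \cite{DKK,BCG}. We do not settle this question. We prove that
the two genera agree stably, and that they agree exactly whenever the stable
$4$-genus is less than $3/2$ below the $4$-ball genus (Theorem~\ref{stable} and
Corollary~\ref{additive}). We also prove that the corresponding equality for
colored links is false (Theorem~\ref{colored}).

The idea of lifting a slice disk to a covering space is from \cite{BN}; see also
\cite{BK}. The idea of comparing a diagram of least crossing number with a diagram
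obtained by forgetting some of its crossings is from Manturov \cite{Ma} and Boden
and Rushworth \cite{BR}, who used it for stable equivalence.

Section~2 contains the definitions. Minimal representatives are studied in
Section~3, and the slice genus of classical knots in Section~4. The example is
constructed in Section~5.

\section{Concordance of links on surfaces}

All manifolds are smooth and oriented, and $I=[0,1]$. For a compact surface $F$,
let $g(F)$ be the sum of the genera of its components, and $b_0(F)$ the number of
components.

A {\em pair} $(F,D)$ consists of a closed surface $F$, possibly disconnected, and
a diagram $D$ of an ordered oriented link that meets every component of $F$.
(The surfaces with boundary allowed in \cite{CKS} are closed up with disks.)
We regard $D$ also as a link in $F\times I$. Its number of crossings is denoted
by $c(D)$.

\begin{definition} {\rm (\cite{CKS,Tu}) \quad
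A {\em concordance} from $(F_0,D_0)$ to $(F_1,D_1)$ consists of a compact
$3$-manifold $W$, an orientation-preserving identification of $\partial W$ with
$-F_0\sqcup F_1$, and disjoint properly embedded annuli in $W\times I$, the $j$th
of which joins the $j$th component of $D_0$ to that of $D_1$.
}\end{definition}

Allowing further boundary in $W$, as in \cite{CKS}, gives the same relation, since
it can be filled with handlebodies. Stably equivalent pairs are concordant
\cite{CKS}, so this is a relation on virtual links.

\begin{definition} {\rm
A {\em compression} of $F$ is a $3$-manifold obtained from $F\times[0,1]$ by
attaching $2$-handles and $3$-handles on the side $F\times\{1\}$. A concordance
from $(F_0,D_0)$ is {\em descending} if $W$ is a compression of $F_0$. It is a
{\em product concordance} if $W=F_0\times[0,1]$.
}\end{definition}

Thus a product concordance is an ordinary concordance of links in the
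$3$-manifold $F_0\times I$, followed by an orientation-preserving diffeomorphism
$F_0\to F_1$. A compression remains one if we remove an open ball from its
interior, or fill a boundary component other than $F\times\{0\}$ with a
handlebody. A composite of descending concordances is descending.

Let $N(D)$ be a regular neighborhood in $F$ of the curves underlying $D$, and let
$F_D$ be the closed surface obtained by capping each boundary circle of $N(D)$
with a disk.

\begin{lemma}\label{desc}
{\rm (1)} There is a descending concordance from $(F,D)$ to $(F_D,D)$.

\noindent
{\rm (2)} If there is a descending concordance from $(F,D)$ to $(F',D')$, then
$g(F')\le g(F)$ and $b_0(F')\ge b_0(F)$. If both are equalities, it is a product
concordance.
\end{lemma}
{\it Proof.\/}
(1) Attach $2$-handles to $F\times[0,1]$ along $\partial N(D)\times\{1\}$, and fill
the new boundary components that miss $D$ with handlebodies. Use the annuli
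$D\times[0,1]$.

(2) The components of $W$ correspond to those of $F$. Each contains an annulus and
hence meets $F'$, so $b_0(F')\ge b_0(F)$. We may attach the $2$-handles first, along
disjoint curves in $F$. A $2$-handle lowers the genus by one if its curve is
non-separating, and otherwise preserves it. The $3$-handles only remove spheres.
So $g(F')\le g(F)$.

Suppose both are equalities. Then every curve separates, and for each component $S$
of $F$, all but one of the surfaces produced from $S$ are spheres filled by
$3$-handles. The curves in $S$ therefore lie in disjoint disks. The handles over
each disk form a ball attached along that disk, so $W$ is a product. \qed

\section{Coverings and minimal diagrams}

We use the following facts about a compact, connected, irreducible $3$-manifold $N$
with no spheres in its boundary.

\begin{enumerate}
\item[(a)] If $N$ is closed, its universal cover is $S^3$ or $\R^3$. This follows
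from geometrization; see \cite{AFW}.
\item[(b)] If $\partial N\ne\emptyset$, its universal cover is a $3$-ball with a
closed subset of the boundary removed \cite[Theorem 8.1]{Wa}.
\item[(c)] If $S$ is a component of $\partial N$, the cover corresponding to the
image of $\pi_1(S)$ is a compact manifold $V$ with a closed subset of $\partial V$
removed. This is Simon's theorem on finitely generated peripheral subgroups
\cite{Si}; see also \cite[Chapter VII]{Ja}.
\end{enumerate}

In (c), $S$ lifts to a component of $\partial V$, the map $\pi_1(S)\to\pi_1(V)$ is
onto, and $V$ is irreducible. It is standard that $V$ is then a compression of $S$.
Indeed, compress $S$ in $V$ as far as possible and fill the resulting spheres. By
the loop theorem and van Kampen's theorem, each remaining component of $V$ is
attached along a single incompressible surface that carries its fundamental group.
Such a component is a product \cite[Theorem 10.2]{He}.

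The next lemma extends the embedding of universal covers in \cite{BN}, where
$\partial W$ is a sphere.

\begin{lemma}\label{embed}
Let $W$ be a compact connected $3$-manifold and $S$ a component of $\partial W$.
Let $\widetilde W$ be the cover corresponding to the image of $\pi_1(S)$, and
identify $S$ with its lift at the base point. For every compact
$X\subset\widetilde W$, there are a neighborhood $U$ of $X\cup S$, a compression $V$
of $S$, and an orientation-preserving embedding $e:U\to V$ such that $e$ is the
identity on $S$ and $e(U\cap\partial\widetilde W)\subset\partial V$.
\end{lemma}
{\it Proof.\/}
Cut $W$ along finitely many disjoint spheres into pieces that become irreducible
when all their boundary spheres are capped with balls. The lifts of these spheres
cut $\widetilde W$ into covers of the pieces. The group $\pi_1(\widetilde W)$ is the
free product of the groups of these covers and that of the dual graph. Since
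$\pi_1(S)$ maps onto it, the graph is a tree, and every piece of $\widetilde W$
other than the piece $Y_0$ containing $S$ is simply connected.

Cap all boundary spheres of the pieces of $\widetilde W$. By (a) and (b), each
capped piece other than $Y_0$ embeds in $S^3$ or $B^3$, with boundary going to
boundary. The capped $Y_0$ embeds in the same manner in a manifold $V_0$. If $S$ is
a sphere, $V_0$ is $S^3$ or $B^3$. Otherwise, by (c), $V_0$ is a compression of $S$.

Choose a finite subtree such that the union of its pieces is a neighborhood of
$X\cup S$. Form the connected sum of the corresponding compact manifolds, using the
balls that cap the spheres of the subtree. Remove also the interiors of the balls
that cap the finitely many spheres of $\partial\widetilde W$ meeting $X\cup S$. The
result $V$ contains a neighborhood of $X\cup S$ as required. It is $V_0$ with
finitely many open balls removed, and hence is a compression of $S$. \qed

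\begin{proposition}\label{lift}
If $(F_0,D_0)$ and $(F_1,D_1)$ are concordant, then there is a descending
concordance from $(F_0,D_0)$ to a pair $(F',D')$ with $c(D')\le c(D_1)$. If
$c(D')=c(D_1)$, then $(N(D'),D')$ and $(N(D_1),D_1)$ are related by an
orientation-preserving diffeomorphism.
\end{proposition}
{\it Proof.\/}
Take a concordance in $W\times I$. For a component $S$ of $F_0$, let
$p:\widetilde W\to W$ be the cover of Lemma~\ref{embed} of the component of $W$
containing $S$. An annulus deformation retracts to either boundary circle. Hence
the annuli that start in $S\times I$ lift to disjoint embedded annuli in
$\widetilde W\times I$ that start in $S\times I$. Their other ends lie in
$p^{-1}(F_1)\times I$.

Apply Lemma~\ref{embed} to the projection $X$ of the lifted annuli to
$\widetilde W$. Then $e\times{\rm id}$ carries them into $V\times I$, and their other
ends form a diagram on $\partial V\setminus S$. Fill the components of
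$\partial V\setminus S$ that miss this diagram with handlebodies. The disjoint union
over all $S$ is a descending concordance from $(F_0,D_0)$ to a pair $(F',D')$.

Near $D'$, the maps $p\circ e^{-1}$ define an orientation-preserving local
diffeomorphism $\pi$ to $F_1$. The map $\pi\times{\rm id}$ takes the link $D'$
bijectively to the link $D_1$. Two points of the link $D'$ can therefore form a
crossing only if their images form a crossing of $D_1$. So $c(D')\le c(D_1)$. If
equality holds, then $\pi$ is injective on the curves underlying $D'$, and hence on
a regular neighborhood of them. \qed

\begin{definition} {\rm
A pair $(F,D)$ is {\em minimal} if $g(F)$ is least in its concordance class and,
subject to this, $b_0(F)$ is greatest.
}\end{definition}

For a knot, $F$ is connected, and minimal just means of least genus.

\begin{theorem}\label{main}
Let $D$ be a diagram with the least number of crossings in a concordance class of
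virtual links. Then every pair in the class admits a descending concordance to
$(F_D,D)$. The pair $(F_D,D)$ is minimal, and any two minimal pairs in the class are
related by a product concordance.
\end{theorem}
{\it Proof.\/}
Let $(F_0,D_0)$ be in the class. Apply Proposition~\ref{lift} with
$(F_1,D_1)=(F_D,D)$. The resulting pair $(F',D')$ is in the class, so $c(D')=c(D)$.
Hence $(F_{D'},D')$ is diffeomorphic to $(F_D,D)$. By Lemma~\ref{desc}(1), we can
continue the descending concordance from $(F',D')$ to $(F_D,D)$.

By Lemma~\ref{desc}(2), $g(F_D)\le g(F_0)$ and $b_0(F_D)\ge b_0(F_0)$. So $(F_D,D)$
is minimal. If $(F_0,D_0)$ is also minimal, both are equalities and the concordance
is a product. Product concordances can be reversed and composed. \qed

\begin{corollary}\label{ascent}
{\rm (1)} Concordant pairs $(F_0,D_0)$ and $(F_1,D_1)$ are joined by a concordance
whose $3$-manifold has a Morse function with all regular levels of genus at most
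$\max\{g(F_0),g(F_1)\}$.

\noindent
{\rm (2)} If $(F,D)$ is concordant to the unlink, then $D$ bounds disjoint disks in
$H\times I$, where $H$ is a disjoint union of handlebodies with $\partial H=F$.
\end{corollary}
{\it Proof.\/}
For (1), follow the descending concordance from $(F_0,D_0)$ to a minimal pair by
the reverse of the one from $(F_1,D_1)$. For (2), Theorem~\ref{main} gives a
descending concordance to a union of spheres, each carrying one embedded circle.
Fill the spheres with balls and the circles with disks. \qed

\begin{remark} {\rm
Part (2) answers the question of \cite{RuA}: no virtual knot is ascent slice.
In \cite{RuB}, links in a fixed thickened surface are compared up to isotopy only,
and ascent concordant links are exhibited in that setting. Here, as in stable
equivalence, all orientation-preserving diffeomorphisms of surfaces are allowed.
With this convention, part (1) excludes ascent concordance for both knots and links.
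}\end{remark}

\begin{corollary}\label{classical}
Virtually concordant classical links are concordant in $S^3\times[0,1]$.
\end{corollary}
{\it Proof.\/}
Both links descend from $S^2$ to the same pair $(F_D,D)$, where $F_D$ is a union of
spheres. A compression of $S^2$ is a $3$-ball with open balls removed. So each link
is joined by annuli in $B^3\times I$ to the links of $D$, which lie on the boundaries
of disjoint interior $4$-balls. Connect these balls by arcs that miss the annuli.
This shows that each of the two links is concordant to the split union of the links
of $D$. \qed

\begin{remark} {\rm
For generic closed curves on surfaces, as considered in \cite{CKS}, a concordance
is a collection of annuli mapped into $W$. The proofs above apply without change.
Thus each concordance class of curves has a minimal representative that is unique
up to homotopy and diffeomorphism.
}\end{remark}

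\section{Slice genus of classical knots}

\begin{definition} {\rm
The {\em virtual slice genus} $g_s(K)$ of a classical knot $K\subset S^2\times I$
is the least genus of a surface in $W\times I$ bounded by $K$, where $W$ ranges over
compact connected $3$-manifolds with $\partial W=S^2$. Taking only $W=B^3$ gives the
$4$-ball genus $g_4(K)$. The {\em stable $4$-genus} \cite{Li} is
$$\gst(K)=\lim_{n\to\infty} g_4(nK)/n=\inf_n g_4(nK)/n,$$
where $nK$ is the connected sum of $n$ copies of $K$.
}\end{definition}

\begin{theorem}\label{stable}
For every classical knot $K$,
$$\gst(K)\le g_s(K)\le g_4(K), \qquad\mbox{and hence}\qquad
\lim_{n\to\infty}g_s(nK)/n=\gst(K).$$
If $g_s(K)\ne g_4(K)$, then $\gst(K)\le g_s(K)-\frac12$.
\end{theorem}

Let $M$ be a closed connected $3$-manifold. A {\em $K$-surface} is a closed surface
$\Sigma$ in the interior of $M\times I$, possibly disconnected, that is smoothly
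embedded except at $m\ge1$ points, where it is the cone on $K$. A surface in
$W\times I$ bounded by $K$ gives a $K$-surface with $m=1$ in $(W\cup B^3)\times I$.
We shall show that $\gst(K)\le g(\Sigma)/m$. To do so, we pass to finite covers and
simplify their prime summands, at a cost in genus that is small compared with the
degree.

We change surfaces by three operations:
\begin{enumerate}
\item[(i)] add a disjoint closed surface $T$;
\item[(ii)] attach a tube;
\item[(iii)] replace a collar $\ell\times[-1,1]$ of a link $\ell$ in the surface by
two disjoint copies of a surface $Z$ with $\partial Z=\ell$.
\end{enumerate}
Cutting along a circle does not raise the total genus, and gluing along a circle
raises it by at most one. So the operations raise it by at most $g(T)$, $1$, and
$2g(Z)+2b_0(\ell)$, respectively. We call these numbers their {\em costs}.

Let $N$ be a prime summand of $M$, and let $N^\circ\subset M$ be $N$ with an open
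ball removed. Intersection numbers of $\Sigma$ with $(\mbox{loops})\times I$ define a
class $\phi\in H^1(N^\circ;\Z)=H^1(N;\Z)$. We denote its pullbacks by the same letter.
A {\em modification of $N$ of degree $d$} consists of three steps. First, take a
connected $d$-fold cover $N'\to N$ and lift the part of $\Sigma$ over $N^\circ$.
Second, apply (i)--(iii) over the interior of the preimage of $N^\circ$, so that the
surface misses $Y\times I$ for some compact subset $Y$ of that interior. Third,
replace $N'$ by a closed manifold $N''$ containing $N'\setminus Y$. The cost of the
modification is the sum of the costs of its operations.

We use the virtual fibering theorem of Agol \cite{AgA,AgB}, Wise \cite{Wi}, and
Przytycki and Wise \cite{PW}, in the following form (see \cite[Theorem 1.3]{FK} and
the remark after it). If $N$ is closed and irreducible, has infinite fundamental
group, and is not a graph manifold, then every class in $H^1(N;\Z)$ pulls back, in
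some finite cover, to the closure of a fibered cone of the Thurston norm \cite{Th}.
We also use that $3$-manifold groups are residually finite; see \cite{AFW}.

\begin{lemma}\label{modify}
Let $N$ be irreducible with infinite fundamental group, and let $\varepsilon>0$.

\noindent
{\rm (1)} There is a modification, of some degree $d$ and of cost at most
$\varepsilon d$, such that $N''$ is irreducible, has infinite fundamental group, and
is not a graph manifold.

\noindent
{\rm (2)} If $N$ is not a graph manifold, there is a modification, of some degree
$d$ and of cost at most $\varepsilon d$, such that $N''=S^3$.
\end{lemma}
{\it Proof.\/}
(1) The manifold $N$ is aspherical, so $G=\pi_1(N)$ is torsion-free and not cyclic.
Choose a knot $\gamma\subset N^\circ$ that is nontrivial in $G$ and has
$\phi(\gamma)=0$. We may assume that $\gamma\times I$ meets $\Sigma$ transversely in
$c$ smooth points.

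The index of the image of $\langle\gamma\rangle$ in the finite quotients of $G$ is
unbounded. Suppose instead that it is at most $b$. The intersection $G_0$ of all
subgroups of index at most $b$ is normal of finite index, and has cyclic image in
every finite quotient of $G$. By residual finiteness $G_0$ is abelian, so
$G_0\cong\Z^3$. But its image in the finite group $G/2G_0$ is not cyclic, a
contradiction.

Hence there is a regular cover $N'$ of degree $d$ in which a component $\gamma'$ of
the preimage of $\gamma$ has degree $e$, with $ec\le\varepsilon d$. The lifted surface
meets the annulus $\gamma'\times I$ in $ec$ points, whose signs sum to zero. Remove
them in pairs by tubes along disjoint arcs in this annulus. The cost is $ec/2$.

Let $Y$ be a thin solid torus around $\gamma'$, and replace it by the exterior of the
figure-eight knot. The exterior of $\gamma'$ is irreducible, because $\gamma'$ does
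not lie in a ball. It is not a solid torus, because $\pi_1(N')$ is not cyclic, so its
boundary is incompressible. Thus $N''$ is irreducible and has a hyperbolic piece in
its torus decomposition.

\smallskip
(2) Take a cover $N_1\to N$, of degree $d_1$, in which $\phi$ lies in the closure of
an open fibered cone. Fix an integral class $\psi_0$ in this cone, and let $x_0$ be
its Thurston norm. For $k\ge1$, the class $k\phi+\psi_0$ is fibered. Write it as
$a\psi$ with $\psi$ primitive and $a\in\Z$.

Let $N_2\to N_1$ be the $k$-fold cyclic cover defined by $\psi$. There $\psi$ becomes
$k\psi'$, where $\psi'$ is a fibered class with connected fiber $\Phi$. In $N_2$ we have
$$k(a\psi'-\phi)=\psi_0 .$$
The norm of $\psi_0$ in $N_2$ is at most $kx_0$. So $a\psi'-\phi$ is dual to an embedded
surface $T$ with no sphere components and with $-\chi(T)\le x_0$.

A component of $T$ on which $\psi'$ vanishes lifts to $\Phi\times\R$, and so is
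homologous to a multiple of $\Phi$. Discard all such components. Isotope $T$ and $\Phi$
off the lifts of the ball $N\setminus N^\circ$, and put $T$ in a level of
$N_2\times I$ below the lifted surface. Intersection with the union of $T$ and the
lifted surface is now a multiple of $\psi'$, and so vanishes on loops in $\Phi$. After
a small isotopy, this union meets $\Phi\times I$ transversely in a link $\ell$. By
Poincar\'e duality on $\Phi$, the link $\ell$ is null-homologous, so it bounds a
surface $Z\subset\Phi\times I$.

Let $N'\to N_2$ be the $n$-fold cyclic cover defined by $\psi'$. Add the preimage $T'$
of $T$ by operation (i). Since $\psi'$ is nonzero on each component of $T$, the
number $b_0(T')$ is bounded independently of $n$. Moreover,
$$g(T')=b_0(T')-\chi(T')/2\le b_0(T')+nx_0/2 .$$
At just one lift $Y$ of $\Phi$, apply (iii), with one copy of $Z$ on each side of
$Y\times I$. The surface now misses $Y\times I$, and
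$N'\setminus Y\cong\Phi\times(0,1)$ embeds in $S^3$.

The degree is $d=d_1kn$. The cost is at most $nx_0/2+C$, with $C$ independent of $n$.
Choose first $k$ and then $n$ large. \qed

\begin{proposition}\label{ratio}
If $\Sigma\subset M\times I$ is a $K$-surface with $m$ cone points, then
$\gst(K)\le g(\Sigma)/m$.
\end{proposition}
{\it Proof.\/}
Let $N_1,\dots,N_k$ be the prime summands of $M$. Suppose that each $N_i$ is given a
modification of degree $d_i$ and cost at most $\varepsilon d_i$. The free product
$\pi_1(M)$ acts transitively on the product of the coset spaces
$\pi_1(N_i)/\pi_1(N_i')$, each factor acting on its own coordinate. This defines a
cover $M'$ of degree $d=d_1\cdots d_k$. It is a connected sum of $d/d_i$ copies of
$N_i'$ for each $i$, and of copies of $S^1\times S^2$.

The preimage of $\Sigma$ has $dm$ cone points. Its total genus is at most
$d\,g(\Sigma)$, since a connected $e$-fold cover of a surface of genus $h$ has genus
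$e(h-1)+1\le eh$. Carry out the modification in every copy of every $N_i'$. The
result is a $K$-surface for which the ratio of genus to number of cone points is at
most $g(\Sigma)/m+k\varepsilon$.

We do this twice. The first time, we use Lemma~\ref{modify}(1) for the aspherical
summands and the universal cover, at no cost, for the summands with finite
fundamental group. The second time, we use Lemma~\ref{modify}(2) for all irreducible
summands. Summands $S^1\times S^2$ are left alone. Each time, $\varepsilon$ is chosen
after $k$ is known, so the total increase in the ratio is as small as we please.

The final $3$-manifold is $S^3$ or a connected sum of copies of $S^1\times S^2$, so its
product with $I$ embeds in $S^4$. Let $\Sigma'\subset S^4$ be the resulting surface,
with $m'$ cone points. Join its components by tubes, which does not change the total
genus. Then remove a $4$-ball neighborhood of a tree in $\Sigma'$ containing the cone
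points. We obtain $g_4(m'K)\le g(\Sigma')$, and hence $\gst(K)\le g(\Sigma')/m'$. \qed

\bigskip
\noindent
{\it Proof of Theorem~\ref{stable}.\/}
Proposition~\ref{ratio} gives $\gst(K)\le g_s(K)$, and $g_s(K)\le g_4(K)$ by
definition. The limit follows from $n\gst(K)=\gst(nK)\le g_s(nK)\le g_4(nK)$.

Let $K$ bound a connected surface of genus $g=g_s(K)$ in $W\times I$. If its
fundamental group maps trivially to $\pi_1(W)$, it lifts to the universal cover. By
Lemma~\ref{embed} it then embeds in $B^3\times I$, and $g_4(K)=g$.

Otherwise $g\ge1$, and we cone off $K$ to obtain a $K$-surface $\Sigma$. By residual
finiteness, in some finite regular cover a component of the preimage of $\Sigma$ has
degree $d\ge2$. It has $d$ cone points and genus $d(g-1)+1$.
Proposition~\ref{ratio} gives $\gst(K)\le g-1+1/d\le g-\frac12$. \qed

\begin{corollary}\label{additive}
If $\gst(K)>g_4(K)-\frac32$, then $g_s(K)=g_4(K)$. Let $\nu$ be any real-valued
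homomorphism on the classical concordance group with $|\nu|\le g_4$. Then
$|\nu|\le g_s$, and $g_s(K)=g_4(K)$ whenever $|\nu(K)|\ge g_4(K)-1$.
\end{corollary}
{\it Proof.\/}
If $g_s(K)\le g_4(K)-1$, then $\gst(K)\le g_4(K)-\frac32$ by Theorem~\ref{stable}.
For the rest, additivity gives $|\nu|\le\gst$. \qed

\bigskip
This applies, for example, to the Heegaard Floer invariant $\tau$. For half the
Rasmussen invariant, the bound $|\nu|\le g_s$ is due to Dye, Kaestner and Kauffman
\cite{DKK}; for signatures, see \cite{BCG}.

\section{Colored links and a counterexample}

\begin{definition} {\rm
An {\em $n$-colored link} is a classical link $L$ partitioned into sublinks
$L_1,\dots,L_n$. We assume that all linking numbers between components of $L$
vanish. Let $g_s(L)$ be the least total genus of disjoint surfaces $F_1,\dots,F_n$ in
$W\times I$ with $\partial F_i=L_i$, where $W$ ranges over compact connected
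$3$-manifolds with $\partial W=S^2$. Taking only $W=B^3$ defines $g_4(L)$.
}\end{definition}

\begin{theorem}\label{colored}
There is an $n$-colored link $L$ with $g_s(L)\le n<g_4(L)$. The difference $g_4-g_s$
is unbounded on colored links.
\end{theorem}

Thus Corollary~\ref{classical} does not extend from annuli to arbitrary surfaces.
The obstruction comes from the Arf invariants \cite{Ro} of the sublinks
$L_J=\bigcup_{i\in J}L_i$, for $J\subset\{1,\dots,n\}$.

Recall that the spin structures on a closed surface form an affine space over its
first cohomology with $\Z_2$ coefficients, and that their Arf invariant is a spin
bordism invariant. Exactly one of the four spin structures on a torus is odd, that
is, has Arf invariant $1$. We denote it by $q_{\rm odd}$.

Let $X$ be a compact spin $4$-manifold whose boundary consists of some $3$-spheres and
a manifold $Y$. Let $L$ lie in the $3$-spheres, and regard it as the split union of
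its parts in the different spheres. Suppose the $L_i$ bound disjoint connected surfaces
$F_i\subset X$, and that $f_i:X\setminus F_i\to S^1$ has degree one on the meridians of
$F_i$. The map $f_i$ determines a normal framing of $F_i$, and hence a spin structure
on $F_i$. Since the linking numbers vanish, the framing is the Seifert framing along
each boundary circle. So the spin structure extends to a spin structure $q_i$ on the
closed surface $\widehat F_i$ obtained by capping $F_i$ with disks. Likewise, for
$j\ne i$, the restriction of $f_j$ to $F_i$ defines a class
$\delta_i^j\in H^1(\widehat F_i;\Z_2)$.

The following is a form of the usual spin bordism argument for the Arf invariant.

\begin{lemma}\label{arf}
Put $f_J=\prod_{i\in J}f_i$, and let $a_J$ be the Arf invariant of a regular level
surface of $f_J|_Y$. Then
$$\Arf(L_J)=a_J+\sum_{i\in J}\Arf\Big(q_i+\sum_{j\in J\setminus\{i\}}\delta_i^j\Big).$$
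\end{lemma}
{\it Proof.\/}
After a homotopy, $f_J$ restricts to a diffeomorphism on each normal circle of each
$F_i$ with $i\in J$. A regular level set of $f_J$ in the exterior of these surfaces is
a compact spin $3$-manifold. Its boundary consists of a level surface in $Y$, and
Seifert surfaces for $L_J$ glued to push-offs of the $F_i$. The push-off of $F_i$ is
along the framing determined by $f_J$. This differs from the framing determined by
$f_i$ by the class of $\prod_{j\in J\setminus\{i\}}f_j$ on $F_i$, so the push-off has
spin structure $q_i+\sum_{j\in J\setminus\{i\}}\delta_i^j$. The gluing circles have
bounding spin structures, so the Arf invariants of the parts add. Their sum is zero.
\qed

\bigskip
In $B^4$ the maps $f_i$ always exist, and $a_J=0$. We now realize $a_J=|J|$ in a
thickened $3$-manifold. Let $\omega=e^{2\pi\sqrt{-1}/3}$, $T^2=\C/\Z[\omega]$, and
$B=\{b\in\C: 1\le|b|\le3\}$. The group $\Z_3$ acts freely on $T^2\times B$ by
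$(z,b)\mapsto(\omega z,\omega b)$. The quotient is $M\times I$, where $M$ is a torus
bundle with monodromy of order three. Let $W$ be $M$ with an open ball removed.

\begin{lemma}\label{realize}
Let spin structures $q_1,\dots,q_n$ on $T^2$ and classes
$\delta_i^j\in H^1(T^2;\Z_2)$, $i\ne j$, be given arbitrarily. There is an $n$-colored
link $L$ that bounds disjoint connected surfaces of genus one in $W\times I$ and
satisfies, for all $J$,
$$\Arf(L_J)=|J|+\sum_{i\in J}\Arf\Big(q_i+\sum_{j\in J\setminus\{i\}}\delta_i^j\Big)
\pmod 2 .$$
\end{lemma}
{\it Proof.\/}
We construct the surfaces as graphs over $T^2$. Choose distinct real numbers
$b_1,\dots,b_n$ in $(1,3)$, and mark the $3n$ points $b_{i,m}=\omega^mb_i$, $m\in\Z_3$.
A {\em label} is an embedded arc in the interior of $B$ that joins two marked points,
avoids the others, and lies in a thin neighborhood of one of the three sectors
$2\pi m/3\le\arg b\le2\pi(m+1)/3$. Any two labels lie in a disk
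$\Delta\subset{\rm Int}\,B$ containing all marked points, namely a neighborhood of two
adjacent sectors with the parts near $\partial B$ removed.

Take a finite $\Z_3$-invariant family of labelled essential simple closed curves on
$T^2$, meeting only in transverse double points and avoiding the fixed points of
$\omega$. Generic straight lines and their images will do. Thicken the curves
equivariantly to thin strips, which cross in squares permuted freely by $\Z_3$. Define
maps $h_{i,m}:T^2\to{\rm Int}\,B$ as follows.
\begin{itemize}
\item Outside the strips, $h_{i,m}=b_{i,m}$.
\item Across a strip, away from the squares, the points $h_{i,m}$ trace the pure braid
in which the two ends of the label make one full turn about each other near the label.
\item Over a square $Q$, extend all $h_{i,m}$ with values in the interior of a disk
$\Delta$ that contains both labels and all marked points.
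\end{itemize}
We make these choices so that $h_{i,m+1}(\omega z)=\omega h_{i,m}(z)$.

The graphs of the $h_{i,m}$ are permuted by $\Z_3$, and are disjoint outside the
$4$-balls $Q\times\Delta$. They meet $\partial(Q\times\Delta)$ in the closure of a
commutator of pure braids, so all linking numbers there vanish. Remove the interiors
of these balls and divide by $\Z_3$. We obtain a $4$-manifold $X$, which is $M\times I$
with open balls removed. It contains disjoint connected surfaces $F_i$ of genus one,
where $F_i$ is the image of the graph of $h_{i,0}$. Put $L_i=\partial F_i$.

A generic arc $\{{\rm pt}\}\times I$ misses the surfaces. Join each removed ball to a
thin neighborhood of this arc, along an arc that also misses them. The complement is
$W\times I$, and the surfaces are bounded by the split union $L$ of the links above.

It remains to compute the terms in Lemma~\ref{arf}. Fix a spin structure on $M$. The
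spin structure it induces on a fiber is invariant under $\omega$, which permutes the
three nonzero classes in $H_1(T^2;\Z_2)$ cyclically. Hence it is $q_{\rm odd}$. Define
$$f_i(z,b)=\prod_{m\in\Z_3}\frac{b-h_{i,m}(z)}{|b-h_{i,m}(z)|}.$$
This is $\Z_3$-invariant, so it descends to $X\setminus F_i$. Each $h_{i,m}$ is
null-homotopic in $B$. Therefore $f_i$ represents zero in $H^1(M;\Z)$ on the boundary
component $|b|=1$, and the class dual to a fiber on the component $|b|=3$. This gives
$a_J=|J|\bmod 2$.

For distinct indices $\mu,\nu$ of marked points, let $w_\mu^\nu\in H^1(T^2;\Z_2)$ record
the winding of $h_\mu-h_\nu$ along loops that avoid the squares. It is dual to the sum
of the curves whose labels join $b_\mu$ to $b_\nu$. The graph of $h_{i,0}$, with the
constant normal framing, is isotopic to a fiber with the constant framing. So the
formula for $f_i$ shows that the data of Lemma~\ref{arf} are
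$$q_i=q_{\rm odd}+w_{i,0}^{i,1}+w_{i,0}^{i,2},\qquad
\delta_i^j=\sum_{m\in\Z_3} w_{i,0}^{j,m}.$$

Identify curves with their dual classes, and consider the orbit of a curve $\gamma$
whose label joins $b_{i,0}$ to $b_{j,e}$, where $e=0$ or $1$. If $i\ne j$, it adds
$(\gamma,\omega^{-e}\gamma)$ to $(\delta_i^j,\delta_j^i)$. If $i=j$ and $e=1$, it adds
$(1+\omega^{-1})\gamma$ to $q_i$. It changes nothing else. Since
$1+\omega^{-1}=\omega$ is invertible on $H_1(T^2;\Z_2)$, a suitable family of curves
gives any prescribed data. \qed

\bigskip
\noindent
{\it Proof of Theorem~\ref{colored}.\/}
We shall use a set $R$ of $15$ colors, together with further colors $k$. Identify
subsets of $R$ with vectors $x\in\Z_2^R$, and consider the link invariants
$$\theta_k(x)=\Arf(L_{x\cup\{k\}})+\Arf(L_x),\qquad k\notin R .$$
Suppose $L$ bounds connected surfaces of genus one, either in $B^4$ or as in
Lemma~\ref{realize}. Put $q_i^x=q_i+\sum_{j\in R\setminus\{i\}}x_j\delta_i^j$. Then
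\begin{equation}\label{theta}
\theta_k(x)=\epsilon+\Arf\Big(q_k+\sum_{i\in R}x_i\delta_k^i\Big)
+\sum_{i\in R}x_i\big(\Arf(q_i^x+\delta_i^k)+\Arf(q_i^x)\big),
\end{equation}
where $\epsilon=0$ in the first case and $\epsilon=1$ in the second. Let
$$p=(2^{15}-1)(2^{15}-2)/6>2^{27}$$
be the number of subspaces of codimension two in $\Z_2^R$.

\smallskip
{\it An upper bound in $B^4$.\/}
Suppose $\Arf(L_i)=1$ for every color $i$, and $g_4(L)\le n$. By tubing, we may take
each $F_i\subset B^4$ connected without changing the total genus. By Lemma~\ref{arf},
every $q_i$ is odd. So no $F_i$ is planar, and all have genus one.

The term $\Arf(q_k+\sum x_i\delta_k^i)$ in (\ref{theta}) is then the characteristic
function of the kernel of the linear map $x\mapsto\sum x_i\delta_k^i$. This kernel has
codimension at most two, so there are at most $p+2^{15}$ possibilities for it. The last
sum in (\ref{theta}) depends on $k$ only through the $15$ classes $\delta_i^k$, each of
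which has four possible values. Hence the number of distinct functions $\theta_k$ is
at most
\begin{equation}\label{bound}
4^{15}(p+2^{15}).
\end{equation}

\smallskip
{\it A link that exceeds the bound.\/}
We apply Lemma~\ref{realize} with all $q_i$ even, so that $\Arf(L_i)=1$ for every color.
Divide $R$ into three blocks, each identified with $\Z_5$. Fix a basis $\alpha,\beta$ of
$H^1(T^2;\Z_2)$. Within each block put $\delta_i^{i+1}=\alpha$ and
$\delta_i^{i+2}=\beta$, and put $\delta_i^j=0$ for all other $i,j\in R$.

Call a two-dimensional space $P$ of linear forms on $\Z_2^R$ {\em spread} if each of its
nonzero elements involves variables from all three blocks. At most $3\cdot2^{10}$ forms
omit a block, and each nonzero form lies in fewer than $2^{14}$ two-dimensional spaces.
So at least $p-3\cdot2^{24}$ spaces are spread.

Introduce one color $k$ for every choice of
\begin{itemize}
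\item a spread space $P$;
\item one of the three cosets $A$, not containing $0$, of the annihilator of $P$;
\item vectors $u,v\in\Z_2^R$.
\end{itemize}
Choose the $\delta_k^i$, $i\in R$, so that $x\mapsto\sum x_i\delta_k^i$ has the
annihilator of $P$ as its kernel. Let $q_k$ be $q_{\rm odd}$ plus the image of $A$ under
this map. Then $q_k$ is even, and $\Arf(q_k+\sum x_i\delta_k^i)$ is the characteristic
function of $A$. Put $\delta_i^k=u_i\alpha+v_i\beta$ for $i\in R$, and let all remaining
classes be zero.

We claim that the functions $\theta_k$ are distinct. For constants $s_i,t_i$ depending
only on $q_i$, we have
$$\Arf(q_i^x+\delta_i^k)=(x_{i+1}+u_i+s_i)(x_{i+2}+v_i+t_i).$$
So $\theta_k$ is a polynomial of degree at most two. If $a,b$ is a basis of $P$, its
associated alternating form is $a\wedge b+w$, where
$$w=\sum_{i\in R}\big(u_i\,x_i\wedge x_{i+2}+v_i\,x_i\wedge x_{i+1}\big).$$
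The form $w$ is block diagonal. It determines $u$ and $v$, because the ten pairs
$\{i,i+1\}$ and $\{i,i+2\}$ in a block are distinct.

Suppose $\theta_k=\theta_{k'}$, and mark the data of $k'$ with primes. Then
$\eta=a\wedge b+a'\wedge b'=w+w'$ is block diagonal of rank at most four, so it vanishes
on one of the three blocks. Consider the space of linear forms $\eta(x,\cdot)$. If
$P\cap P'=0$, this space is $P+P'$. If $P\cap P'$ is a line, we may take $a=a'$, so that
$\eta=a\wedge(b+b')$ and the space contains $a$. In both cases a nonzero element of $P$
omits a block, which is impossible. Hence $P=P'$ and $w=w'$. It follows that $u=u'$ and
$v=v'$, and then (\ref{theta}) gives $A=A'$. This proves the claim.

The number of distinct functions $\theta_k$ is therefore at least
$3\cdot4^{15}(p-3\cdot2^{24})$. This exceeds (\ref{bound}), since
$2p>2^{28}>9\cdot2^{24}+2^{15}$. So $g_4(L)\ge n+1$, whereas $g_s(L)\le n$ by
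construction.

Finally, the split union of $t$ copies of $L$, with disjoint sets of colors, has
$g_4\ge t(n+1)$. It has $g_s\le tn$, by taking a boundary connected sum of $t$ copies
of $W$. \qed

\begin{remark} {\rm
Each color in this example has many components, so the construction does not decide
whether $g_s(K)=g_4(K)$ for every knot $K$. By Theorem~\ref{stable}, a knot for which
equality fails must satisfy $\gst(K)\le g_4(K)-\frac32$.
}\end{remark}

\end{document}
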